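\documentclass[english]{smfart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}
\newtheorem{subtheorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\irr}{irr}
\newcommand{\can}{\mathrm{can}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
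\newcommand{\RHom}{R\mathcal{H}om}
\newcommand{\Dhol}{D^{b}_{\mathrm{hol}}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}

\title[Monodromy and regularity]{Monodromy and Teyssier's characterization of regular holonomic $\mathcal{D}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $X$ be a complex manifold and let $\bS=\RHom_{\cD_X}(-,\cO_X)$ be the solution functor on the bounded derived category $\Dhol(\cD_X)$ of complexes with holonomic cohomology. Functoriality of $\bS$ provides morphisms
\[
RH_{\cM_1,\cM_2}:\RHom_{\cD_X}(\cM_1,\cM_2)\longrightarrow \RHom_{\CC_X}(\bS(\cM_2),\bS(\cM_1)).
\]
By Kashiwara--Kawai \cite[6.1.1]{KK} and Mebkhout \cite[2.1.1]{Meb84}, they are invertible for complexes with regular cohomology. We give a short proof of the following converse, due to Teyssier \cite{Tey}.

\begin{theorem}\label{thm1}
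An object $\cM$ of $\Dhol(\cD_X)$ for which $RH_{\cM,\cM}$ is an isomorphism has regular cohomology.
\end{theorem}

The argument involves only two cohomological degrees, and it yields the stronger

\begin{theorem}\label{thm2}
Let $\cM\in\Dhol(\cD_X)$. If $\cH^0RH_{\cM,\cM}$ is surjective and $\cH^1RH_{\cM,\cM}$ is injective, then $\cM$ has regular cohomology.
\end{theorem}

The only earlier proof of Theorem \ref{thm1} known to us is that of \cite{Tey}. It translates the hypothesis into the vanishing of the irregularity of $\cM\boxtimes\cM^\vee$ along the diagonal of $X\times X$. It then carries this vanishing through an induction on $\dim X$, a reduction to a curve, an elimination of branches and a normalization, using an amplitude estimate and several spectral sequences. It ends with a dimension count based on the formal decomposition in one variable. For other characterizations of regularity, see \cite{Tey15} and \cite{IS}.

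Our strategy is to use the hypothesis only to lift one endomorphism. A constructible complex on a germ of curve has an automorphism $T$, its \emph{monodromy}, obtained by giving each branch a full turn. We show in \ref{curve} that a holonomic complex supported on a curve is regular as soon as $T$ comes from a $\cD$-linear endomorphism. Since $T$ commutes with every morphism, this condition passes directly to cohomology modules and to their simple subquotients, where it says that $T$ is a scalar. A rank computation \ref{disc} then gives regularity. For instance, the connection generated by $e^{1/t}$ has only scalar endomorphisms, whereas $T$ acts on its vanishing cycles by a Jordan block of size $2$.

In general, let $Z$ be an analytic subset such that the localization $R\cM(*Z)$ is regular. Near a general point of a subset of codimension one, $Z$ is topologically the product of a curve and a ball, so $T$ is defined for the solutions of $R\Gamma_{[Z]}\cM$. A diagram chase \ref{lift} shows that it lifts. We restrict the lift to a transversal curve and deduce in \ref{descent} that $Z$ can be replaced by a set of smaller dimension. Neither the diagonal irregularity nor the formal decomposition appears, and we need no compatibility of $RH$ with inverse or direct images.

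Several ingredients are taken from earlier work. The descent on the dimension of $Z$ is Mebkhout's technique. It rests, here as in \cite{Tey}, on the Deligne--Mebkhout criterion \ref{criterion}, which says that regularity can be tested generically along a divisor. Transversal slices and normalization are also used in \cite{Tey}, and the first step of the proof of \ref{lift} is a variant of \cite[\S 6.1]{Tey}. The automorphism $T$ is that of Verdier's monodromic sheaves \cite{Ver}. What we add is its use as an obstruction to regularity, namely Propositions \ref{curve} and \ref{lift}.

\section{Notation and recollections}

We list the classical results on which the proof relies. General references are \cite{Bjo}, \cite[Ch.~4]{HTT} and \cite{Meb04}. A holonomic complex is called \emph{regular} when its cohomology is, and $\cM^\vee$ is the dual of $\cM$. We write $f^+=\mathbb{L}f^*$ and $f_+$ for the inverse and direct images of $\cD$-modules.

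\subsection{}\label{sol}
When we work with germs at a point $x$, morphisms are germs of morphisms in the derived category, so that $\Hom(\cM_1,\cM_2)=\cH^0\RHom_{\cD_X}(\cM_1,\cM_2)_x$. The stalk at $x$ of $\cH^qRH_{\cM_1,\cM_2}$ is then the map $f\mapsto\bS(f)$ on $\Hom(\cM_1[-q],\cM_2)$.

The functor $\bS$ takes constructible values, preserves supports and commutes with duality. Its shift $\bS[\dim X]$ sends holonomic modules to perverse sheaves. It is therefore exact and faithful on holonomic modules. A germ of holonomic module has finite length and a finite-dimensional endomorphism algebra. In particular, the endomorphisms of a simple germ are scalars.

The module $\cO_X$ and the holonomic modules with discrete support are regular. Regularity is preserved by subquotients, cones and duality. If $p:Y\to X$ is finite, then $p_+$ preserves regularity and
\begin{equation}\label{push}
\bS(p_+\cN)\simeq p_*\bS(\cN)[\dim Y-\dim X].
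\end{equation}

\subsection{}\label{loc}
A closed analytic subset $Z\subset X$ gives a distinguished triangle
\[
R\Gamma_{[Z]}\cM\longrightarrow\cM\longrightarrow R\cM(*Z)\overset{+1}{\longrightarrow},
\]
which is the derived tensor product over $\cO_X$ of $\cM$ with the same triangle for $\cO_X$. Both functors preserve holonomicity and regularity and commute with inverse images, and $R\Gamma_{[Z]}R\Gamma_{[Z']}\simeq R\Gamma_{[Z\cap Z']}$. By the Nullstellensatz, $R\cM(*Z)=0$ if $\Supp\cM\subset Z$. Localization along a hypersurface $H$ is exact and is written $\cM(*H)$. Finally, the comparison theorem for regular complexes reads
\begin{equation}\label{comparison}
R\cM(*Z)\text{ regular}\quad\Longrightarrow\quad \bS(R\cM(*Z))|_Z=0.
\end{equation}

\subsection{}
A holonomic module is \emph{smooth} if its support is a submanifold and its characteristic variety is the conormal bundle of this submanifold. The following is Mebkhout's fundamental criterion \cite[4.3-16, 4.3-17]{Meb04}, which extends Deligne's \cite[II.4.1]{Del}.

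\begin{subtheorem}\label{criterion}
Let $\cN$ be a holonomic module whose support has pure dimension $k\geq1$. Let $H$ be a hypersurface which contains no irreducible component of $\Supp\cN$ and outside which $\cN$ is smooth. If the support of $\bS(\cN(*H))|_H$ has dimension at most $k-2$, then $\cN(*H)$ is regular.
\end{subtheorem}

\subsection{}\label{strat}
Given finitely many closed analytic subsets and holonomic complexes, there is an \emph{adapted} complex analytic Whitney stratification of $X$: the subsets are unions of strata, and the characteristic varieties lie in the union of the conormal bundles of the strata. The solution complexes then have locally constant cohomology on each stratum \cite{Kas}.

Let $x$ be a point of a stratum $W$. Let $i:Y\hookrightarrow X$ be a \emph{normal slice} at $x$, that is, a germ of submanifold transversal to $W$ and of complementary dimension. It is transversal to all strata, hence non-characteristic for each of the given complexes $\cM$. Thus $\cH^q i^+\cM\simeq i^+\cH^q\cM$, and the Cauchy--Kowalevski--Kashiwara theorem gives a functorial isomorphism
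\begin{equation}\label{CK}
\bS(\cM)|_Y\simeq\bS(i^+\cM),
\end{equation}
and likewise for each $\cH^q\cM$. If $Z$ is a closed union of strata containing $x$, Thom's first isotopy lemma \cite[I.1.4, I.1.5]{GM} gives a stratum-preserving homeomorphism of germs
\begin{equation}\label{thom}
(Z,x)\simeq(Z\cap Y,x)\times(W,x)
\end{equation}
which sends $y\in Z\cap Y$ to $(y,x)$.

\subsection{}\label{quiver}
Consider germs at $0\in\CC$, with coordinate $t$. Perverse sheaves are equivalent to diagrams of finite-dimensional vector spaces
\[
\can:\Psi\longrightarrow\Phi,\qquad \var:\Phi\longrightarrow\Psi
\]
with $1+\var\circ\can$ invertible \cite{GGM}. Here $\Psi$ is the fibre of the local system on the punctured disc, and $1+\var\circ\can$ is its monodromy. The stalk and the costalk at $0$ are the two-term complexes defined by $\can$ and by $\var$. For the diagram of $\bS(\cN)[1]$, with $\cN$ a holonomic module, this and duality give
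\begin{equation}\label{kercoker}
\ker(\can)\simeq\Hom(\cN,\cO),\qquad \coker(\var)^*\simeq\Hom(\cO,\cN).
\end{equation}
Put $\mu(\cN)=\dim\Phi$. This number is additive in exact sequences and equals $1$ for $\delta=\cO[1/t]/\cO$. Every holonomic module supported at $0$ is a sum of copies of $\delta$.

For a meromorphic connection $\cV$ of rank $r$, Malgrange's index theorem \cite{Mal} says that $\bS(\cV)_0$ has Euler characteristic $-\irr\cV$, that is, $\mu(\cV)=r+\irr\cV$. Here $\irr\cV$ is the highest pole order among the coefficients of the monic polynomial of degree $r$ in $t\partial_t$ which kills a cyclic vector. Adding a constant to $t\partial_t$ does not change this order, so
\begin{equation}\label{twist}
\mu(t^\alpha\otimes\cV)=\mu(\cV)\qquad\text{for all }\alpha\in\CC.
\end{equation}

\section{Some properties of the monodromy}

\subsection{Definition}
Let the unit circle act continuously on a locally compact space $E$. A bounded complex of sheaves $F$ on $E$ is \emph{monodromic} if its cohomology sheaves are locally constant on each orbit. Define $g,\pi:[0,1]\times E\to E$ by $g(s,z)=\exp(2\pi\sqrt{-1}\,s)\cdot z$ and $\pi(s,z)=z$. Restriction to $s=0$ and to $s=1$ gives two morphisms
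\[
r_0,r_1:R\pi_*g^{-1}F\longrightarrow F.
\]
If $F$ is monodromic, they are isomorphisms by proper base change, because $g^{-1}F$ has constant cohomology on each segment $[0,1]\times\{z\}$. The \emph{monodromy} of $F$ is $T=r_1r_0^{-1}$. By construction, $T$ commutes with all morphisms between monodromic complexes, with shifts, and with restriction to invariant locally closed subsets. A fixed point $x$ has a basis of invariant neighbourhoods, so the same holds for germs at $x$.

We identify complexes of sheaves supported on a closed subset with complexes on that subset. If $\cB$ is a holonomic complex such that $\bS(\cB)$ is monodromic near $x$, we say that \emph{the monodromy lifts to $\cB$} if $T=\bS(\tau)$ for an endomorphism $\tau$ of the germ of $\cB$ at $x$.

\subsection{Passage to simple subquotients}\label{rotation}
Let $Y$ be a complex manifold and let $(C,x)\subset(Y,x)$ be an analytic germ of dimension at most one. The normalization of each branch of $C$ is a homeomorphism from a disc onto that branch. Rotating all these discs defines an action of the circle on $C$ which fixes $x$. Every germ of constructible complex supported on $C$ is monodromic for this action.

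\begin{lemma}\label{simple}
Let $\cB\in\Dhol(\cD_Y)$ be supported on $C$, and suppose that the monodromy lifts to $\cB$. Then $T$ is a scalar on $\bS(\cL)$ for every simple subquotient $\cL$ of the germ at $x$ of a module $\cH^q\cB$.
\end{lemma}

\begin{proof}
Let $T=\bS(\tau)$. Since $T$ commutes with the perverse truncation morphisms, it induces on each perverse cohomology sheaf the monodromy of that sheaf. So $\bS(\cH^q\tau)=T$, and we may assume that $\cB$ is a module.

Let $j:\cB'\to\cB$ be a submodule and $e:\cB\to\cB/\cB'$ the quotient map. Then
\[
\bS(e\tau j)=\bS(j)\,T\,\bS(e)=T\,\bS(ej)=0,
\]
so $e\tau j=0$ by faithfulness. Hence $\tau$ induces endomorphisms of $\cB'$ and of $\cB/\cB'$. They lift the monodromy, because $\bS(j)$ is an epimorphism and $\bS(e)$ a monomorphism of shifted perverse sheaves. The monodromy therefore lifts to $\cL$, whose endomorphisms are scalars.
\end{proof}

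\section{The case of complexes supported on a curve}

\subsection{}
We keep the notation of \ref{rotation}. This section proves the

\begin{proposition}\label{curve}
Let $\cB\in\Dhol(\cD_Y)$ be supported on $C$. If the monodromy lifts to $\cB$, then $\cB$ is regular near $x$.
\end{proposition}

\subsection{Simple modules on a disc}

\begin{lemma}\label{disc}
Let $\cL$ be a simple germ of holonomic module at $0\in\CC$. If $T$ is a scalar $\lambda$ on $\bS(\cL)$, then $\cL$ is regular.
\end{lemma}

\begin{proof}
Suppose that $\cL$ is irregular. Being simple, it embeds in $\cV=\cL[1/t]$, which is an irreducible irregular meromorphic connection, of rank $r\geq1$.

Since $\cL\not\simeq\cO$, \eqref{kercoker} shows that in the diagram of $\cL$ the map $\can$ is injective and $\var$ is surjective. So $\can\circ\var$ has rank $r$. By \ref{TonPhi}, it is the scalar $\lambda-1$ on $\Phi$. Hence
\[
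\mu(\cL)=r.
\]

Since the monodromy of $\cV$ on the punctured disc is scalar, some twist $\cV'=t^\alpha\otimes\cV$ has trivial monodromy there. The connection $\cV'$ is again irreducible and irregular, so $\cO$ is not a subquotient of $\cV'$. In its diagram, $\can$ is thus injective and $\var$ surjective, while $\var\circ\can=0$. With \eqref{twist}, this gives
\[
\mu(\cV)=\mu(\cV')\geq2r.
\]

It follows that $\cV/\cL\simeq\delta^m$ with $m\geq r$. As $t$ is bijective on $\cV$, the snake lemma gives $\cL/t\cL\simeq\ker(t:\delta^m\to\delta^m)\simeq\CC^m$. Choose $e_1,\dots,e_r\in\cL$ linearly independent modulo $t\cL$. If $\sum a_je_j\in\cL$ with the $a_j$ meromorphic, then no $a_j$ has a pole. Otherwise, multiplying by $t^n$, where $n\geq1$ is the highest pole order, would give a nontrivial relation modulo $t\cL$. In particular the $e_j$ are independent over $\cO[1/t]$. They therefore form a basis of $\cV$, and $\cL=\bigoplus_j\cO e_j$. So $\cL$ is a connection without pole, a contradiction.
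\end{proof}

\subsection{Proof of \ref{curve}}
It is enough to show that every simple subquotient $\cL$ of the germ of a module $\cH^q\cB$ is regular. This is clear if $\Supp\cL=\{x\}$. Otherwise $\Supp\cL$ contains a branch $C_1$ of $C$. The submodule $\Gamma_{[C_1]}\cL$ is then nonzero, so $\cL$ is supported on $C_1$.

Let $p$ be the normalization of $C_1$, viewed as a map from a disc to $Y$. By \ref{cusp}, we have $\cL\simeq p_+\cN$ for a holonomic complex $\cN$ on the disc. By \ref{simple}, $T$ is a scalar $\lambda$ on $\bS(\cL)$. Since $p$ is an equivariant homeomorphism onto $C_1$, \eqref{push} shows that $T=\lambda=\bS(\lambda\,\mathrm{id}_{\cN})$ on $\bS(\cN)$. By \ref{simple} and \ref{disc}, all simple subquotients of the cohomology of $\cN$ are regular. So $\cN$ is regular, and so is $\cL\simeq p_+\cN$. \qed

\section{Proof of Theorem \ref{thm2}}

Let $\cM$ satisfy the hypotheses of Theorem \ref{thm2}. They are preserved when $X$ is replaced by an open subset.

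\subsection{Lifting the monodromy}\label{setting}
Let $Z\subset X$ be a closed analytic subset such that $\cP=R\cM(*Z)$ is regular, and put $\cB=R\Gamma_{[Z]}\cM$. Name the arrows of the local cohomology triangle as follows:
\begin{equation}\label{triangle}
\cM[-1]\overset{v}{\longrightarrow}\cP[-1]\overset{w}{\longrightarrow}\cB\overset{u}{\longrightarrow}\cM.
\end{equation}
Since $\cB^\vee$ is supported on $Z$, the dual of $w$ factors through $R\Gamma_{[Z]}((\cP[-1])^\vee)$. Let $\cR$ be the dual of the latter complex. Then $\cR$ is regular and supported on $Z$, and $w$ is a composite
\[
\cP[-1]\overset{a}{\longrightarrow}\cR\overset{b}{\longrightarrow}\cB.
\]

\begin{proposition}\label{lift}
Let $x\in Z$. Suppose that the circle acts on a neighbourhood of $x$ in $Z$, fixing $x$, and that $\bS(\cB)$ and $\bS(\cR)$ are monodromic there. Then the monodromy lifts to $\cB$.
\end{proposition}

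\begin{proof}
We first transfer the hypothesis to $RH_{\cM,\cB}$. The source of $RH_{\cB,\cP}$ is zero, since it is, up to a shift, the de Rham complex of
\[
\cB^\vee\Lotimes_{\cO_X}\cP\simeq R\cB^\vee(*Z)\Lotimes_{\cO_X}\cM=0.
\]
Its target is zero as well, since $\bS(\cB)$ is supported on $Z$ and $\bS(\cP)|_Z=0$ by \eqref{comparison}. As $\cP$ is regular, $RH_{\cP,\cP}$ is an isomorphism. Hence so is $RH_{\cM,\cP}$. Now apply $RH_{\cM,-}$ to the triangle $\cB\to\cM\to\cP$. The two four lemmas and the hypothesis on $RH_{\cM,\cM}$ show that
\begin{equation}\label{transfer}
\cH^0RH_{\cM,\cB}\text{ is surjective}\quad\text{and}\quad\cH^1RH_{\cM,\cB}\text{ is injective.}
\end{equation}

From here on we work with germs at $x$. Since $\cR$ is regular, the monodromy of $\bS(\cR)$ equals $\bS(\rho)$ for an endomorphism $\rho$ of $\cR$. Put $w'=b\rho a$. As $T$ commutes with $\bS(b)$,
\[
\bS(w')=\bS(a)\,T\,\bS(b)=\bS(w)\,T.
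\]
The morphism $w'v:\cM[-1]\to\cB$ thus satisfies $\bS(w'v)=\bS(wv)\,T=0$. It is zero by the injectivity in \eqref{transfer}. By \eqref{triangle}, we can write $w'=\sigma w$ with $\sigma:\cB\to\cB$, and then
\[
\bS(w)\,(T-\bS(\sigma))=0.
\]
The image of \eqref{triangle} under $\bS$ now gives $T-\bS(\sigma)=\bS(u)\,h$ for some $h:\bS(\cB)\to\bS(\cM)$. By the surjectivity in \eqref{transfer}, $h=\bS(\eta)$ with $\eta:\cM\to\cB$. Therefore $T=\bS(\sigma+\eta u)$.
\end{proof}

\subsection{Lowering the dimension of $Z$}
We keep the notation of \ref{setting}.

\begin{proposition}\label{descent}
Suppose that $Z$ has dimension $k\geq1$ at a point $x_0$. Then, on a neighbourhood of $x_0$, there is an analytic subset $Z'$ of dimension less than $k$ such that $R\cM(*Z')$ is regular.
\end{proposition}

\begin{proof}
We shrink $X$ around $x_0$ as needed. Take a stratification adapted to $Z$ and $\cB$. By prime avoidance, there is a hypersurface $H$ through $x_0$ which contains the strata of $Z$ of dimension less than $k$, but no $k$-dimensional component of $Z$. Then $Z'=Z\cap H$ has dimension less than $k$. Each module $\cN_q=(\cH^q\cB)(*H)$ is smooth outside $H$, and its support is the closure of a union of connected components of the $k$-dimensional manifold $Z\setminus H$.

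Localizing \eqref{triangle} along $Z'$ gives a triangle
\[
\cB(*H)\longrightarrow R\cM(*Z')\longrightarrow R\cP(*Z')\overset{+1}{\longrightarrow}
\]
whose last term is regular. So we must prove that the $\cN_q$ are regular. Take a new stratification, adapted to $Z$, $Z'$, $\cB$, $\cB(*H)$ and $\cR$. By \ref{criterion}, it suffices to show that $\bS(\cN_q)_x=0$ for every point $x$ of a stratum $W\subset Z'$ of dimension $k-1$.

Let $i:Y\hookrightarrow X$ be a normal slice at $x$. Then $C=Z\cap Y$ has dimension at most one. Through the homeomorphism $Z\simeq C\times W$ of \eqref{thom}, the rotation of $C$ defined in \ref{rotation} extends to a neighbourhood of $x$ in $Z$. The orbits lie in strata, so $\bS(\cB)$ and $\bS(\cR)$ are monodromic. By \ref{lift}, the monodromy lifts to an endomorphism $\tau$ of $\cB$. By \eqref{CK}, the endomorphism $i^+\tau$ lifts the monodromy to $i^+\cB$. So $i^+\cB$ is regular near $x$, by \ref{curve}.

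It follows that $i^+\cN_q$, which is the localization of $i^+\cH^q\cB\simeq\cH^qi^+\cB$ along $H\cap Y$, is regular near $x$. Since $x\in H\cap Y$, \eqref{CK} and \eqref{comparison} give
\[
\bS(\cN_q)_x\simeq\bS(i^+\cN_q)_x=0.\qedhere
\]
\end{proof}

\subsection{End of the proof}
Fix $x_0\in X$. The complex $R\cM(*X)=0$ is regular. Starting from $Z=X$ and applying \ref{descent} at most $\dim X$ times, we obtain near $x_0$ a discrete set $Z$ such that $R\cM(*Z)$ is regular. The complex $R\Gamma_{[Z]}\cM$ has discrete support, so it is regular too. Hence $\cM$ is regular near $x_0$. This proves Theorem \ref{thm2}, and with it Theorem \ref{thm1}. \qed

\section{Two auxiliary lemmas}

Both statements are well known. We include proofs for completeness.

\subsection{}
We use the notation of \ref{quiver}, and let the circle act on the disc by rotation.

\begin{lemma}\label{TonPhi}
The monodromy of a germ of perverse sheaf at $0\in\CC$ acts on $\Psi$ by $1+\var\circ\can$ and on $\Phi$ by $1+\can\circ\var$.
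\end{lemma}

\begin{proof}
On $\Psi$, the automorphism $T$ is continuation along a circle around $0$, which gives the first formula. Since $T$ commutes with $\var$, the second formula follows when $\var$ is bijective. In general, consider the diagram with $\Psi'=\Phi'=\Phi$, $\can'=\can\circ\var$ and $\var'=\mathrm{id}$. The second formula holds for it. It maps to the given diagram by $\var$ on $\Psi'$ and by the identity on $\Phi'$, and $T$ commutes with this morphism.
\end{proof}

\subsection{}
Let $Y$ be a complex manifold of dimension $n$, and let $p:\Delta\to Y$ be a finite injective map from a disc, with image $C_1$.

\begin{lemma}\label{cusp}
If $\cL\in\Dhol(\cD_Y)$ is supported on $C_1$, then $\cL\simeq p_+p^+\cL[1-n]$.
\end{lemma}

\begin{proof}
The complexes $p_+\cO_\Delta[1-n]$ and $R\Gamma_{[C_1]}\cO_Y$ are regular. By \eqref{push} and \eqref{comparison}, both have the constant sheaf $\CC_{C_1}$ as solution complex. They are isomorphic because $\bS$ is fully faithful on regular complexes. The projection formula then gives
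\[
p_+p^+\cL[1-n]\simeq p_+\cO_\Delta[1-n]\Lotimes_{\cO_Y}\cL\simeq R\Gamma_{[C_1]}\cL\simeq\cL.\qedhere
\]
\end{proof}

\end{document}
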